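\documentclass[reqno]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{bm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bet}{\bm{\eta}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\bo}{\bm{0}}
\DeclareMathOperator{\vol}{vol}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Khintchine's inhomogeneous constant]{Khintchine's inhomogeneous approximation constant in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

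\begin{abstract}
By a theorem of Khintchine and Jarn\'ik, for every real $n\times m$ matrix $\Theta$ there is a vector $\bet$ such that $|\bq|^m\|\Theta\bq-\bet\|^n$ is bounded below, over all non-zero $\bq\in\Z^m$, by a positive constant depending only on $m$ and $n$. The classical proof gives a constant of the form $(cm)^{-m}(cn)^{-n}$. We determine the best constant to within a factor polynomial in $d=m+n$. For the maximum norm its size is $3^{-m}2^{-n}$. If only large $\bq$ are considered its size is $2^{-d}$, and in that case our upper and lower bounds differ by a factor $O(d\log d)$. The lower bounds come from a version of Davenport's theorem on inhomogeneous minima which holds for all lattices and all norms, and which is sharp up to a polynomial factor for each choice of norms.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.Intro}

Khintchine \cite{Khin1926} proved in 1926 that there is an absolute constant $\gamma>0$ with the following property: for every real $\theta$ there is a real $\eta$ such that $q\|q\theta-\eta\|\ge\gamma$ for all positive integers $q$. In other words, every rotation of the circle has a badly approximable target, and the constant does not depend on the rotation. The theorem was extended to systems of linear forms by Khintchine and by Jarn\'ik \cite{Jarn1941}. The general case is Theorem X of \cite[Chapter V]{Cass1957}, and its history is surveyed in \cite{Mosh2010}.

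To state it, let $m,n\ge 1$, put $d=m+n$, and fix norms on $\R^m$ and $\R^n$, both written $|\cdot|$. For $\by\in\R^n$ let $\|\by\|$ be the distance from $\by$ to $\Z^n$. For a real $n\times m$ matrix $\Theta$ define
\begin{align*}
\Gamma(\Theta)&=\sup_{\bet\in\R^n}\ \inf_{\bq\in\Z^m\setminus\{\bo\}}|\bq|^m\|\Theta\bq-\bet\|^n,\\
\kappa(\Theta)&=\sup_{\bet\in\R^n}\ \liminf_{\bq\in\Z^m,\ |\bq|\to\infty}|\bq|^m\|\Theta\bq-\bet\|^n,
\end{align*}
and let $\Gamma_{m,n}\le\kappa_{m,n}$ be the infima of these two quantities over all $\Theta$. The theorem of Khintchine and Jarn\'ik is the assertion that $\Gamma_{m,n}>0$.

The problem of finding the best constants is an old one, and it is unsolved even for $m=n=1$. For that case and its one-sided variant see \cite{Godw1953,Enno1958,Pinn2016}. In higher dimensions much less is known. For the maximum norm, the proof in \cite{Cass1957} (see also \cite{BugeLaur2005}) gives
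\begin{equation}\label{eqn.Classical}
\kappa_{m,n}\ge\Gamma_{m,n}\ge(cm)^{-m}(cn)^{-n}
\end{equation}
with an absolute constant $c$, and we know of no earlier bound of a better shape. It has since been shown that the badly approximable targets of any matrix form a set of full Hausdorff dimension \cite{BHKV2010}, and indeed a winning set \cite{EinsTsen2011,Mosh2011}, but in these results the constant is allowed to be arbitrarily small. Our first theorem shows that both constants decay only exponentially, and gives the exact rates.

\begin{theorem}\label{thm.Max}
For the maximum norms on $\R^m$ and $\R^n$, and for all $m,n\ge 1$,
\begin{equation}\label{eqn.Kappa}
\frac{2^{-d}}{1200\,d\log d}\ \le\ \kappa_{m,n}\ \le\ 2^{-d}
\end{equation}
and
\begin{equation}\label{eqn.Gamma}
\frac{3^{-m}2^{-n}}{1200\,d\log d}\ \le\ \Gamma_{m,n}\ \ll\ d^2\,3^{-m}2^{-n}.
\end{equation}
In particular $\kappa_{m,n}^{1/d}\to 1/2$ as $d\to\infty$.
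\end{theorem}

For example, taking $m=1$, for every $\bth\in\R^n$ there is an $\bet\in\R^n$ such that
\[
\max_{1\le i\le n}\|q\theta_i-\eta_i\|\ \ge\ \Bigl(\frac12-O\Bigl(\frac{\log 2n}{n}\Bigr)\Bigr)|q|^{-1/n}\qquad\text{for all }q\in\Z\setminus\{0\}.
\]
The number $1/2$ cannot be increased, even if finitely many $q$ are ignored. The coefficient supplied here by \eqref{eqn.Classical} has order $1/n$.

The lower bounds in Theorem \ref{thm.Max} are consequences of a statement about lattices. Return to arbitrary norms, with closed unit balls $B_1\subset\R^m$ and $B_2\subset\R^n$, and put
\[
\omega=\vol(B_1)\vol(B_2),\qquad N(\bx,\by)=|\bx|^m|\by|^n\quad(\bx\in\R^m,\ \by\in\R^n).
\]
Thus $\omega=2^d$ for the maximum norms. The inhomogeneous minimum of a lattice $\Lambda\subset\R^d$ with respect to $N$ is
\[
\mu(\Lambda)=\sup_{\bz\in\R^d}\ \inf_{\bw\in\Lambda+\bz}N(\bw).
\]
In his work on Euclid's algorithm in real quadratic fields, Davenport \cite{Dave1951} showed that $\mu(\Lambda)\ge 1/128$ for every unimodular lattice in the plane, when $N(x,y)=|xy|$. There are similar results for the Euclidean norms with $(m,n)=(1,2)$ and $(2,2)$, which correspond to the other number fields of unit rank one (see \cite{Cass1952}). We prove the following.

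\begin{theorem}\label{thm.Lattice}
For any norms on $\R^m$ and $\R^n$, and any unimodular lattice $\Lambda\subset\R^d$, there is a point $\bz\in\R^d$ such that
\[
N(\bw)\ge\frac{1}{1200\,\omega\,d\log d}\qquad\text{for all }\bw\in\Lambda+\bz .
\]
\end{theorem}

Our last theorem says that the constants of Khintchine and Davenport are the same, and that Theorem \ref{thm.Lattice} is sharp to within a polynomial factor whichever norms are used.

\begin{theorem}\label{thm.Equal}
For any norms on $\R^m$ and $\R^n$ we have $\kappa_{m,n}=\inf\mu(\Lambda)$, the infimum being over all unimodular lattices in $\R^d$, and $\kappa(\Theta)=\kappa_{m,n}$ for almost every $\Theta$. Furthermore,
\[
\frac{1}{1200\,d\log d}\ \le\ \omega\,\kappa_{m,n}\ \ll\ d^2 .
\]
\end{theorem}

The main point of the paper is Theorem \ref{thm.Lattice}; the upper bounds are obtained by standard methods. The set where $N$ is small is a union of boxes $XB_1\times YB_2$ of a common volume, and we need a translate of $\Lambda$ which misses all of them. The classical proof, in this language, confines each box to a thin slab defined by a vector of the dual lattice, and then chooses the translate so as to miss a lacunary sequence of slabs. To be sure that such a slab exists one has to shrink a box of unit volume by a factor of about $d$ in every direction, and this is the source of the loss in \eqref{eqn.Classical}.

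We use dual vectors, as Jarn\'ik and Cassels did, but only over the long ranges of scales in which the lattice is very degenerate. Elsewhere we use only the volume of the boxes. The scales are divided into stages by a stopping rule, in such a way that each stage excludes a small proportion of the translates and, by a transference theorem of Banaszczyk, excludes a small proportion even locally. The translate is then found one stage at a time. This last step is a simple form of the one-sided local lemma of Peres and Schlag \cite{PereSchl2010}, whose method was applied to other inhomogeneous problems by Moshchevitin \cite{Mosh2011b}.

Section \ref{sec.Width} contains the consequence of Banaszczyk's theorem that we require. The stages are constructed in Section \ref{sec.Stages}, and they are used in Section \ref{sec.Lattice} to prove Theorem \ref{thm.Lattice}. Theorem \ref{thm.Equal} is proved in Section \ref{sec.Equal}, and Theorem \ref{thm.Max} in Section \ref{sec.Max}.

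\medskip
\noindent\textbf{Notation:} All constants implied by $O$ and $\ll$ are absolute. Lebesgue measure, in any dimension, is written $\vol$, and a lattice is called unimodular if its covolume is $1$. Points of $\R^d$ are written as pairs $(\bx,\by)\in\R^m\times\R^n$. The norms dual to the given ones are both written $|\cdot|_*$, and $\Lambda^*$ is the lattice dual to $\Lambda$. Logarithms are to base $e$ unless another base is shown.

\section{Boxes and their widths}\label{sec.Width}

In Sections \ref{sec.Width}--\ref{sec.Lattice} we fix a unimodular lattice $\Lambda\subset\R^d$. Let $\pi$ be the projection of $\R^d$ onto the torus $\T=\R^d/\Lambda$, and let $\nu$ be the Haar probability measure on $\T$. Then $\nu(\pi(E))\le\vol(E)$ for every compact $E\subset\R^d$. For $z\in\T$ and $\bw\in\R^d$ we abbreviate $z+\pi(\bw)$ to $z+\bw$. We put
\[
\lambda=1+\frac1d,\qquad\text{so that}\qquad\lambda\le\frac32\quad\text{and}\quad\lambda^d\le e.
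\]

For $X,Y>0$ let $K(X,Y)=XB_1\times YB_2$, and define the \emph{width} of this box to be
\[
W(X,Y)=\min_{\bxi\in\Lambda^*\setminus\{\bo\}}\ \max_{\bw\in K(X,Y)}|\bxi\cdot\bw|=\min_{(\bxi_1,\bxi_2)\in\Lambda^*\setminus\{\bo\}}\bigl(X|\bxi_1|_*+Y|\bxi_2|_*\bigr).
\]
The function $W$ is non-decreasing in each variable and satisfies $W(sX,sY)=sW(X,Y)$ for $s>0$. It is therefore continuous. We need the following transference theorem.

\begin{theorem*}[{\cite[Theorem 2.2]{Bana1993}}]
For every lattice in $\R^d$, the product of its Euclidean covering radius and the Euclidean length of a shortest non-zero vector of the dual lattice is at most $d/2$.
\end{theorem*}

\begin{lemma}\label{lem.Wide}
Suppose that $W(X,Y)\ge d^3$, and write $K=K(X,Y)$. Then for every compact $A\subseteq\T$ and every $z\in\T$,
\[
\vol\{\bw\in K:z+\bw\in A\}\le e\,\nu(A)\vol(K).
\]
\end{lemma}

\begin{proof}
By John's theorem there is an ellipsoid $E$, centred at the origin, with $E\subseteq K\subseteq\sqrt d\,E$. Give $\R^d$ the Euclidean structure whose unit ball is $E$. Every non-zero $\bxi\in\Lambda^*$, regarded as a linear functional, then has length
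\[
\max_{\bw\in E}|\bxi\cdot\bw|\ge d^{-1/2}W(X,Y)\ge d^{5/2}.
\]
By the quoted theorem the covering radius of $\Lambda$ is less than $1/d$, and so $\Lambda+d^{-1}K=\R^d$. Hence $d^{-1}K$ contains a measurable fundamental domain $F$ for $\Lambda$. If $\bw_1,\ldots,\bw_r$ are distinct points of $K$ which are congruent modulo $\Lambda$, then the sets $\bw_i+F$ are disjoint, have volume $1$, and lie in $\lambda K$. Thus $r\le\lambda^d\vol(K)\le e\vol(K)$. It follows that
\[
\vol\{\bw\in K:z+\bw\in A\}=\int_A\#\{\bw\in K:z+\bw=a\}\,d\nu(a)\le e\,\nu(A)\vol(K).\qedhere
\]
\end{proof}

\section{Dividing the star body into stages}\label{sec.Stages}

Put
\[
V=\frac{1}{1200\,d\log d},\qquad\tau=12\,d\log d,
\]
and for $t\in\R$ let
\[
X(t)=(V/\omega)^{1/d}e^{t/m},\qquad Y(t)=(V/\omega)^{1/d}e^{-t/n},\qquad K_t=K(X(t),Y(t)).
\]
Each box $K_t$ has volume $\omega X(t)^mY(t)^n=V$. Since $m,n\le d$, the choice of $\tau$ gives
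\begin{equation}\label{eqn.Tau}
X(t-\tau)\le d^{-12}X(t)\qquad\text{and}\qquad Y(t+\tau)\le d^{-12}Y(t).
\end{equation}
For $a\le b$ let $S[a,b]$ be the union of the boxes $K_t$ with $a\le t\le b$.

\begin{lemma}\label{lem.Volume}
We have
\[
S[a,b]=\bigl\{(\bx,\by):|\bx|\le X(b),\ |\by|\le Y(a),\ \omega N(\bx,\by)\le V\bigr\},
\]
and the volume of this set is $V(1+b-a)$.
\end{lemma}

\begin{proof}
If $|\bx|\le X(a)$ then the fibre of $S[a,b]$ over $\bx$ is $Y(a)B_2$. If $|\bx|=X(t)$ with $a<t\le b$ then the fibre is $Y(t)B_2$, which is the set of $\by$ with $\omega N(\bx,\by)\le V$. If $|\bx|>X(b)$ then it is empty. This proves the first assertion. Integrating over $\bx$, the volume is
\[
V+\int_a^b\omega\,Y(t)^n\,\frac{d}{dt}\bigl(X(t)^m\bigr)\,dt=V+V(b-a).\qedhere
\]
\end{proof}

Now fix $L>0$. We define $t_0<t_1<\cdots<t_J$ by the following rule. Put $t_0=-L$. If $t_j<L$, let $t_{j+1}$ be the least $t\ge t_j+\tau$ for which
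\[
t\ge L\qquad\text{or}\qquad W\bigl(X(t),Y(t_j)\bigr)\ge 2d^4 .
\]
There is a least such $t$ because $W$ is continuous. We stop at the first index $J$ with $t_J\ge L$. By construction,
\begin{equation}\label{eqn.Stop}
W\bigl(X(t_j),Y(t_{j-1})\bigr)\ge 2d^4\qquad\text{for }1\le j\le J-1 .
\end{equation}
We call the sets
\[
S_j=S[t_j,t_{j+1}],\qquad 0\le j\le J-1,
\]
the \emph{stages}. Together they cover $S[-L,L]$. The volume of a stage may be arbitrarily large, but its image in the torus is always small.

\begin{proposition}\label{prop.Stage}
For $0\le j\le J-1$ we have $\nu(\pi(\lambda S_j))\le 1/12$.
\end{proposition}

\begin{proof}
Since $d\ge 2$ we have $1+\tau\le 13\,d\log d$, and so
\begin{equation}\label{eqn.Ends}
2eV(1+\tau)\le\frac{26e}{1200}<0.059 .
\end{equation}

\noindent\emph{Short stages:} If $t_{j+1}-t_j\le 2\tau$ then $\vol(\lambda S_j)\le eV(1+2\tau)$ by Lemma \ref{lem.Volume}, and the result follows from \eqref{eqn.Ends}.

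\noindent\emph{Long stages:} Suppose that $t_{j+1}-t_j>2\tau$, and write
\[
S_j=S[t_j,t_j+\tau]\ \cup\ S[t_j+\tau,t_{j+1}-\tau]\ \cup\ S[t_{j+1}-\tau,t_{j+1}].
\]
After dilation by $\lambda$, the first and third of these sets have total volume at most $2eV(1+\tau)$. It remains to deal with the second.

By the minimality of $t_{j+1}$ we have $W(X(t),Y(t_j))<2d^4$ whenever $t_j+\tau\le t<t_{j+1}$. Letting $t$ tend to $t_{j+1}$, we find a non-zero $\bxi=(\bxi_1,\bxi_2)\in\Lambda^*$ with
\[
X(t_{j+1})|\bxi_1|_*+Y(t_j)|\bxi_2|_*\le 2d^4 .
\]
If $t_j+\tau\le t\le t_{j+1}-\tau$ and $\bw\in\lambda K_t$, then \eqref{eqn.Tau} gives
\[
|\bxi\cdot\bw|\le\lambda\bigl(X(t)|\bxi_1|_*+Y(t)|\bxi_2|_*\bigr)\le\frac32\cdot d^{-12}\cdot 2d^4=3d^{-8}.
\]
The map $\pi(\bw)\mapsto\bxi\cdot\bw\bmod 1$ is a continuous homomorphism of $\T$ onto $\R/\Z$, so it carries $\nu$ to Lebesgue measure. The image in $\T$ of $\lambda S[t_j+\tau,t_{j+1}-\tau]$ therefore has measure at most $6d^{-8}\le 6/256<0.024$. Together with \eqref{eqn.Ends} this shows that $\nu(\pi(\lambda S_j))<0.083<1/12$.
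\end{proof}

\section{Choosing the translate: Proof of Theorem \ref{thm.Lattice}}\label{sec.Lattice}

We keep $L$ fixed for the moment. The translate will be reached by a sequence of moves in the $\by$ direction, the $j$th of which has size at most
\[
\rho_j=\frac{Y(t_j)}{2d}.
\]
This defines $\rho_j$ for $0\le j\le J$, and $\rho_{j+1}\le\rho_j/2$ by \eqref{eqn.Tau}. The $j$th move is used to escape from the stage $S_j$, with a margin large enough to absorb all of the later moves. Accordingly, for $0\le j\le J-1$ we put
\[
A_j=\pi\bigl(S_j+(\{\bo\}\times 2\rho_{j+1}B_2)\bigr).
\]
If $t_j\le t\le t_{j+1}$ then $X(t_j)\le X(t)$ and $Y(t_{j+1})\le Y(t)$, so that
\[
K_t+K\bigl(X(t_j)/d,\ Y(t_{j+1})/d\bigr)\subseteq\lambda K_t .
\]
Since $2\rho_{j+1}=Y(t_{j+1})/d$, it follows that
\begin{equation}\label{eqn.Margin}
A_j+(\bx,\bo)\subseteq\pi(\lambda S_j)\qquad\text{whenever }|\bx|\le X(t_j)/d .
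\end{equation}
Let $P_j$ be the uniform probability measure on the ball $\rho_jB_2$, and for $z\in\T$ let
\[
f_j(z)=P_j\bigl\{\bu:z+(\bo,\bu)\in A_j\bigr\}.
\]
This is the probability that a random $j$th move from $z$ fails. The next lemma shows that the preceding move makes this probability small on average, wherever that move starts.

\begin{lemma}\label{lem.Average}
For $1\le j\le J-1$ and for every $z\in\T$,
\[
\int f_j\bigl(z+(\bo,\bu)\bigr)\,dP_{j-1}(\bu)\le\frac{e}{12}<\frac14 .
\]
\end{lemma}

\begin{proof}
Let $K=K(X(t_j)/(2d),\rho_{j-1})$. By \eqref{eqn.Stop} this box has width at least $d^3$. Let $z'\in\T$. If $(\bx,\bu)\in K$ and $z'+(\bo,\bu)\in A_j$, then $z'+(\bx,\bu)\in\pi(\lambda S_j)$ by \eqref{eqn.Margin}. Lemma \ref{lem.Wide} and Proposition \ref{prop.Stage} therefore give
\[
P_{j-1}\bigl\{\bu:z'+(\bo,\bu)\in A_j\bigr\}\le\frac{\vol\{\bw\in K:z'+\bw\in\pi(\lambda S_j)\}}{\vol(K)}\le\frac{e}{12}.
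\]
Now take $z'=z+(\bo,\bu')$, integrate with respect to $dP_j(\bu')$, and apply Fubini's theorem.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm.Lattice}:} We first show that $\pi(S[-L,L])\ne\T$. We will choose $z_0\in\T$ and $\bu_j\in\rho_jB_2$ so that the points $z_{j+1}=z_j+(\bo,\bu_j)$ satisfy
\begin{equation}\label{eqn.Induct}
f_j(z_j)\le\frac12\qquad\text{and}\qquad z_{j+1}\notin A_j\qquad\text{for }0\le j\le J-1 .
\end{equation}
The mean of $f_0$ over $\T$ is $\nu(A_0)$, which is at most $1/12$ by \eqref{eqn.Margin} and Proposition \ref{prop.Stage}. We may therefore choose $z_0$ with $f_0(z_0)\le 1/2$.

Suppose that $z_j$ has been chosen with $f_j(z_j)\le 1/2$. Then the set of $\bu$ with $z_j+(\bo,\bu)\in A_j$ has $P_j$-measure at most $1/2$. If $j+1\le J-1$ then, by Lemma \ref{lem.Average} and Markov's inequality, the set of $\bu$ with $f_{j+1}(z_j+(\bo,\bu))>1/2$ has $P_j$-measure less than $1/2$. We take $\bu_j$ to be a point of $\rho_jB_2$ outside both sets, or outside the first if $j=J-1$. This establishes \eqref{eqn.Induct}.

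For each $j\le J-1$ the final point $z_J$ differs from $z_{j+1}$ by a vector $(\bo,\bu)$ with
\[
|\bu|\le\sum_{j<i<J}\rho_i\le 2\rho_{j+1}.
\]
If $z_J$ belonged to $\pi(S_j)$ then $z_{j+1}$ would belong to $A_j$, contrary to \eqref{eqn.Induct}. Hence $z_J\notin\pi(S[-L,L])$.

Finally, let $U=\{\bw\in\R^d:\omega N(\bw)<V\}$. This set is an increasing union of bounded open sets, and by Lemma \ref{lem.Volume} each of them lies in $S[-L,L]$ for some $L$. The map $\pi$ is open and $\T$ is compact, so if $\pi(U)$ were equal to $\T$ then $\pi(S[-L,L])$ would equal $\T$ for some $L$. We have just seen that this is impossible. There is therefore a point $\bz\in\R^d$ with $\pi(\bz)\notin\pi(U)$, which means that $N(\bw)\ge V/\omega$ for all $\bw\in\Lambda+\bz$. \qed

\section{From lattices to matrices: Proof of Theorem \ref{thm.Equal}}\label{sec.Equal}

To a real $n\times m$ matrix $\Theta$ we attach the unimodular lattice
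\[
\Lambda_\Theta=\{(\bq,\Theta\bq-\bp):\bq\in\Z^m,\ \bp\in\Z^n\}.
\]
If $\bz=(\ba,-\bet)$ then
\begin{equation}\label{eqn.Grid}
\inf_{\bw\in\Lambda_\Theta+\bz}N(\bw)=\inf_{\bq\in\Z^m}|\bq+\ba|^m\|\Theta\bq-\bet\|^n .
\end{equation}
Since $|\bq+\ba|/|\bq|\to 1$ as $|\bq|\to\infty$, it follows that
\begin{equation}\label{eqn.KappaMu}
\kappa(\Theta)\ge\mu(\Lambda_\Theta)\qquad\text{for every }\Theta .
\end{equation}

For the opposite direction we use the linear maps $g_t(\bx,\by)=(e^{-t/m}\bx,e^{t/n}\by)$, which preserve $N$. Call $\Theta$ \emph{generic} if every unimodular lattice is a limit point of $g_t\Lambda_\Theta$ as $t\to+\infty$. The following equidistribution theorem is a well known consequence of mixing.

\begin{theorem*}[{see \cite[Section 2.2]{KleiMarg1996}}]
Let $E$ be a bounded set of $n\times m$ matrices with positive Lebesgue measure, and let $\varphi$ be a continuous, compactly supported function on the space of unimodular lattices in $\R^d$. As $t\to+\infty$, the average of $\varphi(g_t\Lambda_\Theta)$ over $\Theta\in E$ tends to the integral of $\varphi$ with respect to the invariant probability measure.
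\end{theorem*}

In particular, for any non-empty open set of lattices and any integer $k$, the matrices $\Theta$ for which $g_t\Lambda_\Theta$ avoids that set for all $t\ge k$ form a null set. The topology has a countable base, so almost every $\Theta$ is generic.

\begin{lemma}\label{lem.Generic}
If $\Theta$ is generic then $\kappa(\Theta)\le\mu(\Lambda)$ for every unimodular lattice $\Lambda$.
\end{lemma}

\begin{proof}
Let $c>\mu(\Lambda)$ and $\bet\in\R^n$. We must show that
\begin{equation}\label{eqn.Liminf}
\liminf_{|\bq|\to\infty}|\bq|^m\|\Theta\bq-\bet\|^n\le c .
\end{equation}

Suppose first that $\bet\notin\Theta\Z^m+\Z^n$. The open set $U=\{\bw:N(\bw)<c\}$ satisfies $\Lambda+U=\R^d$. Since $\R^d/\Lambda$ is compact, there is a compact $C\subset U$ with $\Lambda+C=\R^d$. Choose $s_i\to+\infty$ and matrices $h_i$ tending to the identity such that $g_{s_i}\Lambda_\Theta=h_i\Lambda$. Then every translate of $g_{s_i}\Lambda_\Theta$ meets $h_iC$, so there are $\bq_i\in\Z^m$ and $\bp_i\in\Z^n$ with
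\[
g_{s_i}(\bq_i,\Theta\bq_i-\bp_i-\bet)\in h_iC .
\]
The sets $h_iC$ are uniformly bounded, and they lie in $U$ when $i$ is large. Hence $\|\Theta\bq_i-\bet\|\to 0$, and $|\bq_i|^m\|\Theta\bq_i-\bet\|^n<c$ for large $i$. As $\|\Theta\bq-\bet\|$ never vanishes, we must have $|\bq_i|\to\infty$, and \eqref{eqn.Liminf} follows.

Now suppose that $\bet\in\Theta\bq_0+\Z^n$. Replacing $\bq$ by $\bq+\bq_0$ shows that the left hand side of \eqref{eqn.Liminf} is the same as for $\bet=\bo$. The lattice $\Z^d$ is a limit point of $g_t\Lambda_\Theta$, and it contains a point $(\bx,\bo)$ with $\bx\ne\bo$. There are therefore $s_i\to+\infty$, $\bq_i\in\Z^m$ and $\bp_i\in\Z^n$ with $g_{s_i}(\bq_i,\Theta\bq_i-\bp_i)\to(\bx,\bo)$. Then $|\bq_i|\to\infty$ and $|\bq_i|^m\|\Theta\bq_i\|^n\to 0$, so the left hand side of \eqref{eqn.Liminf} is zero.
\end{proof}

To produce lattices with small inhomogeneous minimum we quote a result of Ordentlich, Regev, and Weiss.

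\begin{theorem*}[{\cite[Theorem 1.1]{OrdeRegeWeis2022}}]
For every convex body $K\subset\R^d$ there are a unimodular lattice $\Lambda$ and a number $r>0$ such that $\Lambda+rK=\R^d$ and $\vol(rK)\ll d^2$.
\end{theorem*}

\noindent\emph{Proof of Theorem \ref{thm.Equal}:} Let $\delta$ be the infimum of $\mu(\Lambda)$ over unimodular lattices. By \eqref{eqn.KappaMu} we have $\kappa(\Theta)\ge\delta$ for every $\Theta$, and by Lemma \ref{lem.Generic} equality holds for almost every $\Theta$. This proves the first two assertions. The lower bound for $\omega\kappa_{m,n}$ is now Theorem \ref{thm.Lattice}. For the upper bound, apply the last quoted theorem with $K=B_1\times B_2$. Every translate of the resulting lattice $\Lambda$ meets $rK$, on which $N\le r^d$. Hence $\omega\mu(\Lambda)\le\omega r^d=\vol(rK)\ll d^2$. \qed

\section{Proof of Theorem \ref{thm.Max}}\label{sec.Max}

In this section both norms are maximum norms. The reason that $\Gamma_{m,n}$ can be much smaller than $\kappa_{m,n}$ is that the cube $[-1,1]^m$ contains $3^m$ integer points, although its volume is only $2^m$. The next lemma shows that these points alone can give an efficient covering of $\R^n/\Z^n$. Its proof uses the device, due to Rogers \cite{Roge1959}, of repeatedly squaring the measure of the uncovered set.

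\begin{lemma}\label{lem.Cover}
There is an $n\times m$ matrix $\Theta$ such that for every $\bet\in\R^n$,
\[
\min_{\bq\in\Z^m,\ |\bq|=1}\|\Theta\bq-\bet\|^n\ll d^2\,3^{-m}2^{-n}.
\]
\end{lemma}

\begin{proof}
Let $s$ be the least integer with $2^s>d\log_2(3d)$. Since $\log_23<2$ we have $3^s\ll d^2$. If $m\le s$ then any $\Theta$ will do, because $\|\by\|^n\le 2^{-n}\le 3^s3^{-m}2^{-n}$ for every $\by$. We may therefore assume that $k=m-s-1\ge 0$. Put $\epsilon=3^{-k/n}$, and let $Q$ be the image of $[-\epsilon/2,\epsilon/2]^n$ in $\R^n/\Z^n$, a set of measure $3^{-k}$. We choose the columns $\bth_1,\ldots,\bth_m$ of $\Theta$ in three steps.

\noindent\emph{Covering half of the torus:} Let $\bth_1,\ldots,\bth_k$ and $\bet$ be independent and uniformly distributed in $\R^n/\Z^n$. Let $Z$ be the number of $(q_1,\ldots,q_k)\in\{0,\pm1\}^k$ for which $\bet-\sum q_i\bth_i\in Q$. The $3^k$ events counted by $Z$ have probability $3^{-k}$. They are pairwise independent, because any non-trivial integer combination of the $\bth_i$ is uniformly distributed and $\bet$ is independent of the $\bth_i$. Thus $Z$ has mean $1$ and second moment at most $2$, and by the Cauchy--Schwarz inequality $Z>0$ with probability at least $1/2$. We can therefore fix $\bth_1,\ldots,\bth_k$ so that the set $E_0$ of points not covered by the translates $\sum q_i\bth_i+Q$ has measure at most $1/2$.

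\noindent\emph{Covering almost all of it:} For a measurable set $E\subseteq\R^n/\Z^n$, the mean over $\bth$ of the measure of $E\cap(E+\bth)$ is the square of the measure of $E$. We can therefore choose $\bth_{k+1},\ldots,\bth_{k+s}$ in turn so that the sets $E_i=E_{i-1}\cap(E_{i-1}+\bth_{k+i})$ have measure at most $2^{-2^i}$. Every point outside $E_s$ lies in a set $\sum_{i<m}q_i\bth_i+Q$ with all $q_i\in\{0,\pm1\}$, and the measure of $E_s$ is at most
\[
2^{-2^s}<(3d)^{-d}\le 3^{-k}n^{-n}=(\epsilon/n)^n .
\]

\noindent\emph{Completing the covering:} Put $\bth_m=\bo$, and let $\bet\in\R^n$. The cube of side $\epsilon/n$ centred at $\bet$ is not contained in $E_s$. Hence there are $q_1,\ldots,q_{m-1}\in\{0,\pm1\}$ such that the vector $\bq=(q_1,\ldots,q_{m-1},1)$, which has norm $1$, satisfies
\[
\|\Theta\bq-\bet\|^n\le\Bigl(\frac\epsilon2+\frac{\epsilon}{2n}\Bigr)^n\le e\,3^{-k}2^{-n}=e\,3^{s+1}\,3^{-m}2^{-n}.
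\]
Since $3^s\ll d^2$, this proves the lemma.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm.Max}:} Here $\omega=2^d$, so the lower bound in \eqref{eqn.Kappa} is contained in Theorem \ref{thm.Equal}. Every translate of $\Z^d$ meets $[-1/2,1/2]^d$, so $\mu(\Z^d)\le 2^{-d}$, and the same theorem gives $\kappa_{m,n}\le 2^{-d}$.

The upper bound in \eqref{eqn.Gamma} follows from Lemma \ref{lem.Cover}. For the lower bound, let $\Theta$ be arbitrary and let $\bz=(\ba,-\bet)$ be the point provided by Theorem \ref{thm.Lattice} for the lattice $\Lambda_\Theta$. After adding a vector of $\Lambda_\Theta$ to $\bz$ we may assume that $|\ba|\le 1/2$. For non-zero $\bq\in\Z^m$ we then have $|\bq+\ba|\le\frac32|\bq|$, and \eqref{eqn.Grid} gives
\[
|\bq|^m\|\Theta\bq-\bet\|^n\ge\Bigl(\frac23\Bigr)^m\frac{2^{-d}}{1200\,d\log d}=\frac{3^{-m}2^{-n}}{1200\,d\log d}.
\]
This is the remaining inequality. \qed

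\medskip
The polynomial factors are not determined by these results. The factor $d\log d$ in the lower bounds reflects the length $\tau$ of the range of $t$ over which both $X(t)$ and $Y(t)$ change by a power of $d$, and we do not know whether it can be removed. In particular it remains open whether $2^d\kappa_{m,n}$ is bounded below by an absolute constant. We have also made no effort to optimize the number $1200$, and in the low dimensional cases treated in \cite{Dave1951,Cass1952,Enno1958} the constants obtained there are better than ours.

\end{document}
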